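\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\size}{size}

\title{The resolution threshold of random constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random instances with about $cn$ constraints on $n$ variables over a fixed finite domain, the relations being drawn from an arbitrary fixed distribution. Chan and Molloy proved that such a model is either hard for resolution at every density or easy at all sufficiently large densities. We determine what happens at every density but one.

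We define a threshold $c^*\in[0,\infty]$ through the spectral radii of finite matrices that describe how implications travel along paths. Below $c^*$, short cycles aside, every resolution refutation has linear width and exponential size. Above $c^*$, there is asymptotically almost surely a refutation of constant width and polylogarithmic size. As a consequence, $c^*$ is the satisfiability threshold for every constraint language of bounded width.
\end{abstract}

\tableofcontents

\section{Introduction}

Random formulas with linearly many clauses show two very different kinds of behaviour under resolution. Chv\'atal and Szemer\'edi~\cite{CS} proved that random 3-SAT needs exponentially long refutations at every constant density. Random 2-SAT becomes unsatisfiable at density~1, and the reason is a short cycle of implications~\cite{CR,Goerdt}. Achlioptas, Beame and Molloy~\cite{ABM} showed that a mixture of 2-clauses and 3-clauses passes from the first behaviour to the second exactly when its 2-clauses reach density~1.

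Molloy~\cite{Molloy} and Creignou and Daud\'e~\cite{CD} introduced general models, in which the constraints are drawn from a prescribed distribution. Mitchell~\cite{Mitchell} proved exponential lower bounds for some of them. Molloy and Salavatipour~\cite{MS} located the transition from exponential to short refutations when each constraint forbids a fixed number of uniformly chosen tuples. The strongest general result we know is the dichotomy of Chan and Molloy~\cite{CM}. For every distribution, either the resolution complexity is exponential with probability bounded away from zero at every density, or it is asymptotically almost surely (a.a.s.) polylogarithmic at all sufficiently large densities.

For models of the second kind, the dichotomy does not say where short refutations begin. Nor does it exclude an interval of densities with intermediate complexity. We settle both questions for every distribution. Our starting point is the work of Hladk\'y and Savick\'y~\cite{HS}, who showed that the satisfiability of inhomogeneous random 2-SAT is decided by the spectral radius of an implication operator.

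\subsection{The model $\CSP(n,c)$}

Fix a set $D$ of size $d\ge2$, an integer $k\ge2$, and a probability distribution $\cP$ on relations $R\subseteq D^k$. The random instance $\CSP(n,c)$ has $n$ variables and a Poisson number, with mean $cn$, of independent constraints. Each constraint applies a relation drawn from $\cP$ to a uniformly random $k$-tuple of distinct variables. Without loss of generality, $\cP$ is invariant under permutations of the coordinates. Relations of smaller arity are covered by adding dummy coordinates. A \emph{cycle of length $\ell$} is a cycle with $\ell$ constraints in the variable--constraint incidence graph. The \emph{girth} is the least length of a cycle.

We use the direct Boolean encoding. It has an atom $[v=\alpha]$ for each variable $v$ and each $\alpha\in D$, clauses saying that every variable takes exactly one value, and one clause for each tuple that a constraint forbids. We write $\width(F)$ and $\size(F)$ for the least width and the least number of clauses of a resolution refutation of $F$. Both are infinite if $F$ is satisfiable.

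\subsection{The statement of the result}

Three definitions lead to the threshold. For $R\subseteq D^k$ and $A_2,\dots,A_k\subseteq D$, let $R[A_2,\dots,A_k]$ be the set of first coordinates of the tuples in $R\cap(D\times A_2\times\dots\times A_k)$.

\begin{defi}[invariant set]
For $A\subseteq D$, put $\varphi(A):=\bigcap_{R\in\supp\cP}R[A,\dots,A]$. A set $K$ is \emph{invariant} if $K\ne\emptyset$ and $\varphi(K)=K$.
\end{defi}

\begin{defi}[seeded tree]
Let $c>0$, let $K$ be invariant, and let $s\in[0,1]$. In the random rooted instance $\TT=\TT(c,K,s)$, every variable has a Poisson number, with mean $kc$, of child constraints. Each of these has a relation drawn from $\cP$, the parent as its first variable, and $k-1$ new child variables. Every variable is \emph{seeded} with probability $s$. All these choices are independent.

A solution must give each seeded variable a value in $K$. Let $\sigma^t$ be the set of values that the root takes in solutions of the first $t$ generations, and let $\sigma:=\bigcap_t\sigma^t$.
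\end{defi}

Since $K\subseteq\varphi(K)$, we always have $K\subseteq\sigma$. The law of $\sigma$ is the limit of a finite-dimensional iteration, because $\sigma^{t+1}$ is the intersection of $K$ or $D$ with a Poisson number of independent sets of the form $R[\sigma^t_2,\dots,\sigma^t_k]$.

For binary relations $X,Y$ on $D$, let $XY$ be their composition, with $X$ applied first. Let $X(A)$ and $X^{-1}(A)$ be the image and the preimage of $A$. A \emph{rectangle} is a relation of the form $A\times B$.

\begin{defi}[implication matrix]\label{def:T}
Let $R\sim\cP$ and let $\sigma_2,\dots,\sigma_k$ be copies of $\sigma$, all independent. The \emph{step relation} is
\[
N:=\{(\alpha_1,\alpha_k):(\alpha_1,\dots,\alpha_k)\in R,\ \alpha_i\in\sigma_i\text{ for }2\le i\le k\}.
\]
Put $\lambda(c):=k(k-1)c$. The \emph{implication matrix} is indexed by the binary relations on $D$ that are not rectangles, and has entries
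\[
\mathbf T(X,Y):=\lambda(c)\,\Prob[XN=Y].
\]
Its spectral radius is denoted by $\rho(c,K,s)$. Finally,
\begin{equation}\label{eq:cstar}
c^*:=\sup\left\{\frac{c}{\max\{1,\rho(c,K,s)\}}\ :\ c>0,\ K\text{ invariant},\ s\in[0,1]\right\},
\end{equation}
with $c^*:=0$ if there is no invariant set.
\end{defi}

\begin{thm}\label{thm:main}
Let $D$, $k$ and $\cP$ be arbitrary, and let $F\sim\CSP(n,c)$ with $c>0$ fixed.
\begin{enumerate}[label=(\roman*)]
\item\label{hard} Suppose that $c<c^*$. There is $\delta>0$ such that for every $\eps>0$ there is $g$ with the following property. For large $n$, with probability at least $1-\eps$, every subinstance $F'\subseteq F$ of girth greater than $g$ satisfies
\[
\width(F')\ge\delta n\qquad\text{and}\qquad\size(F')\ge2^{\delta n}.
\]
Moreover, $F$ itself satisfies these bounds with probability bounded away from zero. It satisfies them a.a.s.\ if, for each invariant $K$, every connected instance over $\supp\cP$ with at most one cycle has a solution with values in $K$.
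\item\label{easy} Suppose that $c>c^*$. Then a.a.s.\ $F$ has a resolution refutation of width $O(1)$ and size at most $(\log n)^d$. It is obtained by branching on at most $d-1$ variables along each branch and then enforcing arc consistency.
\end{enumerate}
\end{thm}

Part~\ref{hard} is proved in Section~\ref{sec:hard} and Part~\ref{easy} in Section~\ref{sec:easy}.

\begin{rem}
Short cycles must be treated separately. For graph 2-colouring we have $c^*=\frac12$, but a triangle is present with probability bounded away from zero at every density. The theorem makes no claim at $c=c^*$.
\end{rem}

A set of relations has \emph{bounded width} if there is $w$ such that $\width(F)\le w$ for every unsatisfiable instance $F$ over it. This is equivalent to solvability by a fixed level of the local consistency algorithm~\cite{AD,AO}. These languages were characterised by Barto and Kozik~\cite{BK}. They include all languages with a majority polymorphism~\cite{FV}.

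\begin{cor}\label{cor:bw}
Suppose that $\supp\cP$ has bounded width. If $c>c^*$, then $\CSP(n,c)$ is a.a.s.\ unsatisfiable. If $c<c^*$, then it is satisfiable with probability bounded away from zero, and for every $\omega(n)\to\infty$ it can a.a.s.\ be made satisfiable by deleting at most $\omega(n)$ constraints. Under the last hypothesis of Theorem~\ref{thm:main}\ref{hard}, it is a.a.s.\ satisfiable for $c<c^*$.
\end{cor}
\begin{proof}
An instance of width at least $\delta n>w$ is satisfiable. For fixed $g$, the expected number of constraints on cycles of length at most $g$ is $O(1)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsubsection{Examples}

Suppose that $D$ is the only invariant set. Then $\sigma=D$ and $\rho$ is linear in $c$. Hence $c^*=1/\rho(1,D,0)$ is the reciprocal of the spectral radius of one explicit matrix.

For 3-SAT every step relation is a rectangle, so $c^*=\infty$. If a fraction $1-p$ of the clauses have length two, then $c^*=1/(1-p)$. This agrees with~\cite{CS,ABM}.

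In signed 2-SAT, the constraints are $(u\in A)\vee(v\in B)$. Here $A$ and $B$ are independent samples from a law on nonempty proper subsets of $D$ whose support has empty intersection. Again $D$ is the only invariant set. Two consecutive clauses compose to a clause if their sets at the common variable are disjoint, and to $D^2$ otherwise. Lemma~\ref{lem:gelfand} below gives
\[
c^*=\frac1{2\,\Prob[A\cap B=\emptyset]}.
\]
An instance with one cycle is satisfiable, since each clause can be given a variable of its own. If the sets have the Helly property, then there is a majority polymorphism, and $c^*$ is a sharp satisfiability threshold. For uniformly chosen nontrivial literals $v\le i$ and $v\ge i$ on $d$ ordered values, we obtain $c^*=2(d-1)/d$. This tends to the known value $2$ of the continuous model~\cite{CCHS,LT}.

\section{Refuting an instance by branching and propagation}\label{sec:AC}

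A \emph{fact} is a statement $v\in A$. \emph{Arc consistency} starts from the facts $v\in D$ and any assumed facts, and has two rules. It may intersect two facts about the same variable. It may also derive $v\in R[A_2,\dots,A_k]$ from a constraint $R(v,u_2,\dots,u_k)$ and facts $u_i\in A_i$, and likewise for the other positions. The \emph{cost} of a derivation is the number of rule applications. On an acyclic instance, arc consistency finds the exact set of feasible values of any given variable at linear cost.

\begin{lem}\label{lem:translate}
Consider a decision tree of bounded depth that queries values of variables. Suppose that at each leaf, arc consistency derives some fact $v\in\emptyset$ from the answers, at cost at most $t$. Then the instance has a resolution refutation of width $O(1)$ and size $O(t)$.
\end{lem}
\begin{proof}
At a leaf, let $C$ be the clause that negates the answers. Represent the fact $v\in A$ by the clauses $C\vee\neg[v=\beta]$ for $\beta\notin A$, or by subclauses of them. Each rule is a valid inference on boundedly many atoms, so resolution simulates it in bounded size and width. From $v\in\emptyset$ we obtain a subclause of $C$. We then resolve these clauses upwards along the tree.
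\end{proof}

\subsection{Basic idea behind the proof}

A long path of constraints, with the trees hanging from it, imposes a product of step relations on its two ends. If the product is a rectangle, the ends do not influence each other. The number of paths for which it is not a rectangle grows like $\rho^\ell$.

If some choice of seeds gives $\rho<1$, we impose the seeds ourselves, which can only make refutation easier. A minimal unsatisfiable subinstance must then consist mostly of influential paths. A first moment calculation shows that there are too few of them.

If $\rho>1$, we find a variable whose value restricts linearly many others, and we branch on it. A single branching need not give a contradiction. For example, if the only constraint is $u\to v$, then implications percolate at large density, yet a constant assignment is a solution. What we prove is that every branch can supply seeds from a strictly smaller invariant set, or is contradictory. This explains the supremum over $K$ in~\eqref{eq:cstar}, and also the bound $d-1$.

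\subsection{Comparison to previous work}

From~\cite{HS} we take the plan of measuring implications by a positive operator, using Gelfand's formula below the threshold and its strong components above it. The operator in~\cite{HS} acts on types of literals. Ours acts on binary relations, and it depends on what has already been derived. The descent through invariant sets plays the role that contradictory components play there. No theorem of~\cite{HS} is used.

Removing pendant constraints and long paths that impose no restriction is the method of~\cite{Mitchell,MS,CM}. Weighing the remaining paths by a subcritical first moment goes back to~\cite{CR,ABM}. The passage from small subinstances to width and size is due to Ben-Sasson and Wigderson~\cite{BW}. The sets $\sigma^t$ are the usual warning propagation messages, and~\eqref{eq:russo} is a form of Russo's formula.

\section{Preliminaries}

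\subsection{Invariant sets}

The map $\varphi$ is monotone. Starting from $A$ and repeatedly replacing the current set $B$ by $B\cap\varphi(B)$, we reach within $d$ steps the largest set $A^\circ\subseteq A$ with $A^\circ\subseteq\varphi(A^\circ)$.

\begin{lem}\label{lem:core}
If $\varphi^\ell(A)\subseteq A$ for some $\ell\ge1$, then $A^\circ$ is empty or invariant.
\end{lem}
\begin{proof}
Put $B=A^\circ$. Then $B\subseteq\varphi(B)\subseteq\dots\subseteq\varphi^\ell(B)\subseteq A$. Thus $\varphi(B)$ is a subset of $A$ contained in its own image. By maximality, $\varphi(B)=B$.
\end{proof}

\subsection{Products of step relations}

Write $X_\ell:=N_1\cdots N_\ell$ for a product of independent step relations. A product that has a rectangle as a factor is a rectangle. Hence, for non-rectangles $X$ and $Y$,
\begin{equation}\label{eq:power}
\mathbf T^\ell(X,Y)=\lambda(c)^\ell\,\Prob[XX_\ell=Y].
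\end{equation}

\begin{lem}\label{lem:gelfand}
We have $\rho(c,K,s)=\lambda(c)\lim_{\ell\to\infty}\Prob[X_\ell\text{ is not a rectangle}]^{1/\ell}$.
\end{lem}
\begin{proof}
By~\eqref{eq:power}, the largest row sum of $\mathbf T^\ell$ is the one at the identity relation. Apply Gelfand's formula.
\end{proof}

We use the Mecke formula for Poisson processes: the expected number of configurations with a given property is computed by planting the configuration in an unconditioned copy of the process. In $\TT$, it gives the following. The expected number of variables at depth $\ell$ is $\lambda(c)^\ell$. Along a planted path of constraints from the root, the relations are independent, and each variable of these constraints carries an independent copy of $\TT$. We call that copy its \emph{side tree}.

\subsection{Local exploration}

Seed each variable of $\CSP(n,c)$ independently with probability $s$. We reveal this instance gradually and keep a set of \emph{touched} variables, to which we may add variables at will. To \emph{expand} a variable is to reveal its unrevealed constraints one by one in random order. The variables of a revealed constraint become touched.

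A \emph{search of depth $r$} starts at a touched variable that has not been expanded, called its root. It expands the variables at depth less than $r$ in breadth-first order, and reveals the seeds of the newly touched variables. It is aborted as soon as a revealed constraint contains a previously touched variable other than the one being expanded. It is also aborted once it has touched more than $M-k$ new variables. So a search touches at most $M$ new variables.

\begin{lem}\label{lem:explore}
For every $r$ and $\eta>0$ there are $M$ and $\delta_0>0$ such that the following holds for large $n$. Suppose that at most $\delta_0n$ variables are touched. Then the next search of depth $r$ can be coupled with a copy of $\TT$, independent of the past, so that it \emph{succeeds} with conditional probability at least $1-\eta$. Success means that the search is not aborted and reveals exactly the first $r$ generations of this copy, apart from the seed of the root.
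\end{lem}
\begin{proof}
Choose $M$ so that the first $r$ generations of $\TT$ have at most $M-k$ variables with probability at least $1-\eta/2$. Given the past, the unrevealed constraints form a Poisson process. Its intensity is at most the original one, with equality on tuples that contain no variable whose expansion has begun.

When we expand a variable, its constraints with all other variables untouched therefore have total intensity $kc(1-O(\delta_0))$. Its other constraints have total intensity $O(\delta_0)$. Two new constraints overlap elsewhere with probability $o(1)$. So each of the at most $M$ expansions agrees with the tree except with probability $O(\delta_0)+o(1)$. Take $\delta_0$ small.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}\ref{hard}}\label{sec:hard}

Choose $c_0$, $K$ and $s$ so that $c<c_0$ and
\begin{equation}\label{eq:sub}
\frac{c}{c_0}\,\rho(c_0,K,s)<1.
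\end{equation}
In this section, $\sigma^t$ and $X_\ell$ refer to $\TT(c_0,K,s)$, while $\lambda:=\lambda(c)$.

Add independent constraints to $F$ to obtain $F^+\sim\CSP(n,c_0)$, and seed each variable with probability $s$. Put $B_v=K$ if $v$ is seeded, and $B_v=D$ otherwise. For $J\subseteq F^+$, define $S^0_v(J):=B_v$ and
\begin{equation}\label{eq:messages}
S_v^{t+1}(J):=B_v\cap\bigcap_{a\in F^+\setminus J,\ a\ni v}R_a\big[S^t_u(\{a\}):u\in a,\ u\ne v\big],
\end{equation}
where $R_a$ is the relation of $a$, written with $v$ first. These sets contain $K$, decrease with $t$, and increase with $J$. For a constant $r$ chosen below, put $S_v:=S_v^r(\emptyset)$.

A nonempty set $H\subseteq F$ is \emph{critical with terminal set $Z$} if there are nonempty sets $S'_v\subseteq S_v$, with $S_v'=S_v$ for $v\notin Z$, such that $H$ has no solution in $\prod_vS'_v$ but every proper subset of $H$ has one. A critical set is connected.

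\begin{prop}\label{prop:critical}
There are $r$, $C$, $\beta>0$, $\delta_1>0$ and $\kappa<1$ such that the following holds for large $n$ and all $h\le\delta_1n$. The expected number of sets of $h$ constraints that are critical with at most $\beta h$ terminals is at most $Cn\kappa^h$. The expected number of such sets that contain a cycle is at most $Ch^2\kappa^h$.
\end{prop}

\subsection{Proposition~\ref{prop:critical} implies Theorem~\ref{thm:main}\ref{hard}}

Choose $g$ with $\sum_{h>g}Ch^2\kappa^h<\eps/2$. With probability at least $1-\eps$, both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item No set of size $h\in(g,\delta_1n]$ that contains a cycle is critical without terminals.
\item No set of size $h\in(\delta_1n/2,\delta_1n]$ is critical with at most $\beta h$ terminals.
\end{enumerate}
Let $F'\subseteq F$ have girth greater than $g$. An acyclic instance has a solution with values in $K$. So a critical subset of $F'$ without terminals contains a cycle, and hence has more than $g$ constraints. By (a), every set of at most $\delta_1n$ constraints of $F'$ has a solution in $\prod_vS_v$.

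Take a refutation of $F'$. For a clause $Q$, let $\mu(Q)$ be the least size of a set $H\subseteq F'$ all of whose solutions in $\prod_vS_v$ satisfy $Q$. Axioms have $\mu\le1$, the empty clause has $\mu>\delta_1n$, and $\mu$ is subadditive under resolution. The first clause $Q$ with $\mu(Q)>\delta_1n/2$ therefore has $\mu(Q)\le\delta_1n$.

To falsify $Q$ is to restrict separately the values of the variables that $Q$ mentions. So a smallest set $H$ for $Q$ is critical with these variables as terminals. By (b), $Q$ has width at least $\beta\delta_1n/2$. By~\cite{BW}, if a CNF with $m$ atoms and clauses of width at most $w_0$ requires width $w\ge w_0$, then it requires size $\exp(\Omega((w-w_0)^2/m))$. Here $m=dn$ and $w_0\le\max\{d,k\}$. This proves both bounds, with $\delta$ independent of $\eps$.

The event that all subinstances of girth greater than $g$ satisfy the bounds is decreasing in $F$. So is the event that $F$ has girth greater than $g$, and this event has probability bounded away from zero. Harris' inequality for Poisson processes gives the second assertion.

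Finally, a.a.s.\ every connected set of at most $g$ constraints has at most one cycle. Under the last hypothesis of~\ref{hard}, such a set has a solution in $K$. The argument above then applies to $F'=F$ for every $\eps$, which gives the third assertion.

\subsection{Proof of Proposition~\ref{prop:critical}}

\subsubsection{Leaves and chains}

Fix integers $2\le L\le r$, to be specified. Let $H$ be a set of constraints with terminal set $Z$. We consider two kinds of subsets $Q\subseteq H$.
\begin{itemize}
\item A \emph{leaf} is a single constraint, with one of its variables designated as its end.
\item A \emph{chain} is a path of $L$ constraints $a_1,\dots,a_L$ with $x_{i-1},x_i\in a_i$. Its ends are $x_0$ and $x_L$. The ends may coincide, and there are no other repetitions of variables.
\end{itemize}
The variables of $Q$ other than its ends are \emph{inner}. In both cases we require that no inner variable lies in $Z$ or in a constraint of $H\setminus Q$.

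An inner variable $u$ is \emph{settled} if $S_u^{r-L}(H)=S_u^r(H)$. The \emph{relation of a chain} consists of the pairs of end values that extend to a solution of the chain in which each inner $u$ takes a value in $S^r_u(H)$. Here the two ends are treated as separate variables. A leaf is \emph{slack} if its inner variables are settled. A chain is \emph{slack} if its inner variables are settled and its relation is a rectangle.

\begin{lem}\label{lem:slack}
A critical set has no slack leaf and no slack chain.
\end{lem}
\begin{proof}
Let $Q$ be a slack chain with relation $A\times B$, and let $\tau\in\prod_vS'_v$ solve $H\setminus Q$. Since $\tau(x_0)\in S^r_{x_0}(\emptyset)$, we can unroll~\eqref{eq:messages} along $a_1,\dots,a_L$. This gives a solution of the chain that starts with $\tau(x_0)$ and puts each inner $u$ in $S_u^{r-L}(H)=S^r_u(H)$. Thus $\tau(x_0)\in A$. In the same way, $\tau(x_L)\in B$.

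We can therefore redefine $\tau$ on the inner variables so that it solves $Q$ and $\tau(u)\in S_u^r(H)$ for each inner $u$. For a slack leaf, one step of~\eqref{eq:messages} gives the same conclusion.

We claim that $\tau(u)\in S_u^t(\emptyset)$ for all variables $u$ of $Q$ and all $t\le r$. This is clear for the ends and for $t=0$. For an inner $u$, the set $S_u^{t+1}(\emptyset)$ is the intersection of $S_u^{t+1}(H)$ with the terms of~\eqref{eq:messages} that come from $Q$. These terms contain $\tau(u)$, because $\tau$ solves $Q$ and, by induction, $\tau(w)\in S_w^t(\emptyset)\subseteq S_w^t(\{a\})$ for the other variables $w$.

Hence $\tau$ solves $H$ in $\prod_vS'_v$, a contradiction.
\end{proof}

\subsubsection{Counting trees}

Let $\mathcal U_h$ be the set of plane trees with $h$ constraint nodes in which the root is a variable, variables and constraints alternate, and each constraint has $k-1$ children. Then $|\mathcal U_h|\le4^{kh}$.

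Given $U\in\mathcal U_h$, assign independent relations from $\cP$ to its constraints. Assign independent copies $(\sigma_u^t)_t$ of $(\sigma^t)_t$ to its variables. Let $W$ be a set of variables that contains the root. Call $(U,W)$ \emph{tight} if it has no slack leaf or chain, when $W$ is the terminal set and $\sigma_u^t$ replaces $S_u^t(H)$.

\begin{lem}\label{lem:gf}
There are $L$, $r$, $z>1$ and $\xi\in(0,1)$ such that
\[
\sum_{h\ge1}\ \sum_{U\in\mathcal U_h}\ \sum_W(kcz)^h\,\xi^{|W|}\,\Prob[(U,W)\text{ is tight}]\le1.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:sub} and Lemma~\ref{lem:gelfand}, we can fix $L\ge2$ with
\[
\lambda^L\,\Prob[X_{L-1}\text{ is not a rectangle}]\le\tfrac14.
\]
Define $z$ by $z^L=3/2$. The constant $\xi$ will depend only on $k$, $c$ and $L$.

We have $\Prob[\sigma^{r-L}\ne\sigma]\to0$ as $r\to\infty$. Suppose that $\sigma_u^{r-L}=\sigma_u$ for all inner variables of a chain. Then they are settled, and the relation of the chain has a copy of $X_{L-1}$ as a factor. So, once $\xi$ is fixed, we can choose $r$ such that a leaf fails to be slack with probability at most $\xi$, and a chain fails to be slack with probability at most $\frac12\lambda^{-L}$.

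Delete from $U$ the variables of degree one that are not in $W$. In the remaining tree, let $p$ be $|W|$ plus the number of constraints of degree one. Call a node a \emph{hub} if it lies in $W$ or its degree is not two. The remaining tree has at most $p$ nodes of degree one, so it has at most $2p$ hubs. They are joined by fewer than $2p$ segments.

The pair $(U,W)$ is determined by the following data:
\begin{itemize}
\item the plane tree formed by the hubs, the type of each hub, and the retained children of each hub constraint;
\item for each segment, the number $\ell$ of constraints in its interior, and the retained child of each of them.
\end{itemize}
The first item has at most $C_1^p$ possibilities, where $C_1$ depends only on $k$.

A segment with $\ell$ interior constraints contains $\lfloor\ell/L\rfloor$ chains with no common constraint or inner variable. Each constraint of degree one is a leaf. The events that these chains and leaves are not slack are independent. The total contribution of one segment is therefore at most
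\[
\sum_{\ell\ge0}(\lambda z)^\ell\big(\tfrac12\lambda^{-L}\big)^{\lfloor\ell/L\rfloor}=4\sum_{i<L}(\lambda z)^i.
\]
Each hub constraint contributes $kcz$. Each leaf and each member of $W$ contributes a further factor of at most $\xi$. The whole sum is thus at most $\sum_{p\ge1}(C_2\xi)^p$, where $C_2\ge1$ depends only on $k$, $c$ and $L$. Take $\xi=1/(2C_2)$.
\end{proof}

\subsubsection{Putting it together}

Fix $\beta>0$ with $\xi^{-2\beta}\le z^{1/3}$. Next fix $\eta>0$ with
\begin{equation}\label{eq:eta}
4^k\cdot kc\cdot2^k\eta^{\beta/k}\le z^{-1}.
\end{equation}
Take $M$ and $\delta_0$ from Lemma~\ref{lem:explore}, applied at density $c_0$. Choose $\delta_1\in(0,1)$ with $k(M+1)\delta_1\le\delta_0$ and $\exp(k^2\delta_1/\xi^2)\le z^{1/3}$.

Let $H$ be connected, with $h\le\delta_1n$ constraints and $(k-1)h+1-j$ variables. It contains a cycle exactly when $j\ge1$. Choose a spanning tree of its incidence graph, and give each of the $j$ omitted incidences a new copy of its variable. This represents $H$ by a tree $U\in\mathcal U_h$, by $j$ identifications of variables, and by a labelling. There are at most $(kh)^{2j}/j!$ choices of identifications and at most $n^{(k-1)h+1-j}$ labellings.

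By reordering the children of constraints, each $H$ has at least $((k-1)!)^h$ representations. Each $k$-set of variables carries constraints of $F$ with intensity $cn/\binom nk$. The Mecke formula thus gives each pair of a tree and $j$ identifications the total weight
\begin{equation}\label{eq:weight}
O\big(n^{1-j}(kc)^h\big).
\end{equation}
This weight is multiplied by the probability that $H$, planted with independent relations in a fresh copy of $F^+$, is critical with at most $\beta h$ terminals.

To bound that probability, declare the variables of $H$ touched. Run a search of depth $r$ in the fresh copy from each of them in turn. A variable of $H$ is \emph{spoiled} if its search fails or if an earlier search has revealed a constraint containing it. Only the last constraint of an aborted search can contain another variable of $H$. So each failure spoils at most $k$ variables, and Lemma~\ref{lem:explore} gives
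\begin{equation}\label{eq:spoil}
\Prob[\text{more than $\beta h$ variables are spoiled}]\le2^{kh}\eta^{\beta h/k}.
\end{equation}
The coupled trees, with the seeds of their roots, are independent copies of $\TT$. They are also independent of the planted relations. If $u$ is not spoiled, then $S_u^t(H)=\sigma_u^t$ for all $t\le r$. Variables of $U$ that take part in identifications receive independent auxiliary sequences.

Suppose that $H$ is critical with at most $\beta h$ terminals, and that at most $\beta h$ variables are spoiled. Let $W$ consist of the root, the terminals, the spoiled variables, and the variables that take part in identifications. Then $|W|\le2\beta h+2j+1$. A slack leaf or chain of $(U,W)$ would be one of $H$. So $(U,W)$ is tight by Lemma~\ref{lem:slack}.

We now sum over $U$ and $W$. By Lemma~\ref{lem:gf} and~\eqref{eq:eta}--\eqref{eq:spoil}, the expected number of the sets in question with a given $j$ is
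\[
O\left(n^{1-j}\frac{(kh)^{2j}}{j!}\Big(z^{-h}\xi^{-2\beta h-2j-1}+z^{-h}\Big)\right)
=O\left(nz^{-2h/3}\,\frac{y^j}{j!}\right),
\qquad y:=\frac{k^2h^2}{\xi^2n}.
\]
We have $e^y\le z^{h/3}$. The sum over $j\ge0$ is $O(nz^{-h/3})$. Since $e^y-1\le ye^y$, the sum over $j\ge1$ is $O(h^2z^{-h/3})$. This proves Proposition~\ref{prop:critical} with $\kappa=z^{-1/3}$.

\section{Proof of Theorem~\ref{thm:main}\ref{easy}}\label{sec:easy}

Fix $c_0\in(c^*,c)$, and write $\lambda:=\lambda(c_0)$. By~\eqref{eq:cstar}, we have $\rho(c_0,K,s)>1$ for all invariant $K$ and all $s$. In particular, no invariant set is a singleton, since a singleton with $s=1$ makes every step relation a rectangle.

For invariant $K$, let $f(s):=\Ex|\sigma|$ in $\TT(c_0,K,s)$. This function is nonincreasing, so it has a finite derivative at almost every $s\in(0,1)$. We call such $s$ \emph{regular}. The proof rests on two propositions.

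\begin{prop}\label{prop:E}
Let $K$ be invariant and let $s$ be regular. There are $\ell\ge1$ and a relation $E$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $EE=E$ and $\lambda^\ell\,\Prob[X_\ell=E]>1$.
\item For each $\alpha\in D$, at least one of the sets $E(\alpha)$ and $E^{-1}(\alpha)$ does not contain $K$.
\item If $A$ is either of these two sets, then $\varphi^\ell(K\cap A)\subseteq K\cap A$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:giant}
Let $K$, $s$ and $E$ be as in Proposition~\ref{prop:E}, and let $\eps>0$. Seed each variable of $\CSP(n,c_0)$ independently with probability $s$, and assume the fact $v\in K$ for each seeded $v$. For large $n$, with probability at least $1-\eps$, there are a variable $x$ and sets $Y^+,Y^-$ of $\Omega(n)$ seeded variables with the following property.

For each $\alpha\in D$, arc consistency derives from $x=\alpha$ the fact $y\in E(\alpha)$ for any given $y\in Y^+$, and the fact $y\in E^{-1}(\alpha)$ for any given $y\in Y^-$. Each derivation has cost $O(\log n)$. The implied constants may depend on $\eps$.
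\end{prop}

Here deriving a fact includes deriving a stronger one.

\subsection{Propositions~\ref{prop:E} and~\ref{prop:giant} imply Theorem~\ref{thm:main}\ref{easy}}

Fix $\eps>0$. Split $F$ into independent parts: $F_0$ of density $c_0$, and $(d+1)^2$ \emph{rounds} of equal density. We expose $F_0$ first and then build a decision tree, using the rounds in order along each branch. At a node of the tree, a set $A$ is \emph{abundant} if the fact $v\in A$ can be derived for $\Omega(n)$ variables $v$ from the answers and the constraints exposed so far.

\paragraph{Producing seeds.}
Suppose that $A$ is abundant, with $Y$ the corresponding set of variables, and expose the next round. Consider a variable $v$ and the event that, for every $R\in\supp\cP$, this round contains a constraint with relation $R$, first variable $v$, and all other variables in $Y$. On this event we derive $v\in\varphi(A)$.

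Given the past, these events are independent over $v$, and their probabilities are at least some constant $s_0>0$. Discard successes at random. For any $s\le s_0$, we obtain facts $v\in\varphi(A)$ on a random set that contains each variable independently with probability $s$. This set is \emph{independent of everything exposed earlier}, including $F_0$. It a.a.s.\ contains $\Omega(n)$ members of $Y$, so $A\cap\varphi(A)$ is abundant.

\paragraph{Processing a node.}
We enter each node with an abundant set $A$ such that $\varphi^\ell(A)\subseteq A$ for some $\ell\ge1$. At the root, $A=D$. After at most $d$ rounds, $K:=A^\circ$ is abundant. If $K$ is empty, the node is a leaf and we have a contradiction there. Otherwise $K$ is invariant by Lemma~\ref{lem:core}.

In that case, one more round gives independent seeds $v\in\varphi(K)=K$, with a probability $s$ that we choose to be regular. Apply Proposition~\ref{prop:giant} to $F_0$ with these seeds, and query $x$. In the branch $x=\alpha$, both $K\cap E(\alpha)$ and $K\cap E^{-1}(\alpha)$ are abundant. By Proposition~\ref{prop:E}(b), one of them is a proper subset of $K$. By part~(c), we may enter the child node with that set.

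\paragraph{Conclusion.}
The invariant sets along a branch decrease strictly and have at least two elements. So each branch has at most $d-1$ queries, and there are enough rounds. The tree has at most $d^d$ nodes. The sets $K$, the probabilities $s$ and all implied constants depend only on the model, $\eps$ and the sequence of answers. At each node, $F_0$ and the new seeds have the joint law required by Proposition~\ref{prop:giant}. By the union bound, the construction fails with probability at most $d^d\eps+o(1)$.

Each round multiplies the cost of a fact by $O(1)$. Each use of Proposition~\ref{prop:giant} multiplies it by $O(\log n)$. Lemma~\ref{lem:translate} gives a refutation of size $O((\log n)^{d-1})$, whose width is bounded in terms of $d$ and $k$. Since $\eps$ is arbitrary, the theorem follows.

\subsection{Proof of Proposition~\ref{prop:E}}

\paragraph{Part (a).}
We have $\limsup_m(\operatorname{tr}\mathbf T^m)^{1/m}=\rho>1$. So there are $m$ and a non-rectangle $X$ with $\mathbf T^m(X,X)>2^{d^2}$. There are $2^{d^2}$ binary relations on $D$. By~\eqref{eq:power}, one of them, say $Y$, satisfies
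\[
XY=X\qquad\text{and}\qquad\lambda^m\,\Prob[X_m=Y]>1.
\]
In a finite semigroup, some power $E=Y^i$ is idempotent. Put $\ell=im$. Then $\Prob[X_\ell=E]\ge\Prob[X_m=Y]^i$, which gives (a). Since $XE=X$, the relation $E$ is not a rectangle.

\paragraph{Part (b).}
Call a variable of $\TT$ \emph{pivotal} if seeding it changes $\sigma$. Let $P_m$ be the number of pivotal variables at depth $m$. Give each variable at depth $m$ an extra seed with probability $t$. By monotonicity,
\[
f(s)-f(s+t)\ge\Ex\big[1-(1-t)^{P_m}\big].
\]
Divide by $t$ and let $t\to0$. By Fatou's lemma,
\begin{equation}\label{eq:russo}
\Ex P_m\le|f'(s)|\qquad\text{for every }m.
\end{equation}

Let $Z_m:=\{(\alpha,\beta)\in X_m:\alpha\in\sigma_0\}$, where $\sigma_0$ is an independent copy of $\sigma$. This is the relation between the two ends of a planted path, with all side trees included. The set at the root is $Z_m^{-1}(D)$, and it becomes $Z_m^{-1}(K)$ when the far end is seeded. Therefore
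\[
\Ex P_m=\lambda^m\,\Prob\big[Z_m^{-1}(K)\ne Z_m^{-1}(D)\big].
\]
Reversing the path shows that $Z_m$ and its transpose have the same law. Also, $\sigma_0=D$ with probability at least $(1-s)e^{-kc_0}$. So~\eqref{eq:russo} shows that
\[
\lambda^m\,\Prob\big[X_m^{-1}(K)\ne X_m^{-1}(D)\ \text{ or }\ X_m(K)\ne X_m(D)\big]
\]
is bounded in $m$. On the other hand, (a) gives $\lambda^{j\ell}\,\Prob[X_{j\ell}=E]\to\infty$ as $j\to\infty$. Hence
\begin{equation}\label{eq:full}
E^{-1}(K)=E^{-1}(D)\qquad\text{and}\qquad E(K)=E(D).
\end{equation}

Suppose that $K\subseteq E(\alpha)\cap E^{-1}(\alpha)$. Take any $\beta\in E^{-1}(D)$ and $\beta'\in E(D)$. By~\eqref{eq:full}, there are $\gamma,\gamma'\in K$ with
\[
\beta\mathrel E\gamma\mathrel E\alpha\mathrel E\gamma'\mathrel E\beta'.
\]
As $E$ is idempotent, $(\beta,\beta')\in E$. Thus $E=E^{-1}(D)\times E(D)$ is a rectangle, a contradiction.

\paragraph{Part (c).}
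Let $N$ be a possible value of the step relation, coming from $R,\sigma_2,\dots,\sigma_k$, and let $B\subseteq D$. An element of $\varphi(K\cap B)$ lies in $K$. It occurs as the first coordinate of a tuple of $R$ whose other coordinates lie in $K\cap B$. By the symmetry of $\cP$, it also occurs as the last coordinate of such a tuple. Each $\sigma_i$ contains $K$, so
\[
\varphi(K\cap B)\subseteq K\cap N(B)\cap N^{-1}(B).
\]
The relation $E$ is a product of $\ell$ such relations. Iterating gives $\varphi^\ell(K\cap B)\subseteq K\cap E(B)\cap E^{-1}(B)$. Now use $E(E(\alpha))=E(\alpha)$ and $E^{-1}(E^{-1}(\alpha))=E^{-1}(\alpha)$.

\subsection{Proof of Proposition~\ref{prop:giant}}

\subsubsection{A supercritical block}

Define $N^{(r)}$ as in Definition~\ref{def:T}, with $\sigma^r$ in place of $\sigma$. Its law converges to that of $N$. So we can fix $r\ge1$ with
\[
\theta:=\lambda^\ell\,\Prob\big[N_1^{(r)}\cdots N_\ell^{(r)}=E\big]>1.
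\]
Let $m=j\ell>r$. A \emph{block} consists of the first $m$ generations of $\TT$. Denote its root by $x$. A seeded variable $y$ at depth $m$ is a \emph{forward port} if every solution $\tau$ of the block with $\tau(x)\in K$ satisfies $(\tau(x),\tau(y))\in E$. It is a \emph{backward port} if every such solution satisfies $(\tau(y),\tau(x))\in E$.

\begin{lem}\label{lem:ports}
The expected number of ports of either kind is at least $s^{(k-1)r}\theta^j$.
\end{lem}
\begin{proof}
Plant a path of $m$ constraints from $x$ to $y$. Consider a variable $u$ of these constraints at depth between $1$ and $m-r$. The block contains $r$ generations of its side tree, so every solution puts $u$ in the corresponding set $\sigma_u^r$.

Assign independent auxiliary copies of $\sigma^r$ to $x$ and to the $(k-1)r$ variables of these constraints at depth greater than $m-r$. With probability $s^{(k-1)r}$, all the latter variables are seeded. This event is independent of the relations and of all the assigned sets. When it occurs, the values of these variables and of $x$ lie in $K$, and hence in their auxiliary sets.

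Read in either direction, the relations and the assigned sets give $m$ independent copies of $N^{(r)}$. Their product contains the pair of end values, in the corresponding order. Since $EE=E$, the product equals $E$ with probability at least $\theta^j\lambda^{-m}$. Multiply by $\lambda^m$.
\end{proof}

Fix $j$ so that this bound exceeds~1. With positive probability, a block has a forward port and a different backward port, lying below two different constraints at the root.

\subsubsection{Growing the two sets}

Apply Lemma~\ref{lem:explore} with depth $m$ and a small $\eta$. Count a failed search as having no ports. Each tail probability of the number of ports is then reduced by at most $\eta$. Suppose that $\eta$ is small enough and that at most $\delta_0n$ variables are touched. Then, given the past, the number of ports of either kind found by a search stochastically dominates a fixed bounded law with mean greater than~1. Also, a search finds two distinct ports of opposite kinds with probability bounded away from zero.

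An \emph{attempt} proceeds as follows. Touch a new variable $x$ and reveal its seed. If it is seeded, search from $x$. If this yields distinct forward and backward ports, grow two processes from them, one after the other. The first searches from forward ports in breadth-first order and collects new forward ports. The second does the same with backward ports. Each process stops when it dies out or has collected $\eta'n$ ports, where $\eta'>0$ is a constant.

Ports have not been expanded, so the searches are legitimate. By discarding ports, we can make each process an exact supercritical Galton--Watson process, stopped as above. Such a process grows exponentially with positive probability. Hence there are $\zeta>0$ and $C$, independent of $\eta'$, with the following property. Given the past, with probability at least $\zeta$ both processes collect $\eta'n$ ports within $C\log n$ generations.

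Make $t$ attempts, where $(1-\zeta)^t\le\eps$. Choose $\eta'$ so small that together they touch at most $\delta_0n$ variables. With probability at least $1-\eps$, one attempt succeeds. Let $Y^+$ and $Y^-$ be its two sets of ports.

Every block used is acyclic, has bounded size, and has a seeded root. From a fact $u\in A$ at its root, arc consistency therefore derives $y\in E(A)$ at a forward port and $y\in E^{-1}(A)$ at a backward port, at bounded cost. Each member of $Y^+$ or $Y^-$ is reached from $x$ through $O(\log n)$ blocks. Since $EE=E$, this proves Proposition~\ref{prop:giant}.

\section{Further directions}

\subsection{The critical density}
Theorem~\ref{thm:main} leaves $c=c^*$ as the only density at which intermediate resolution complexity is not ruled out. It would be interesting to know the behaviour there, and the width of the critical window.

\subsection{Computing $c^*$}
If $D$ is the only invariant set and $\cP$ is rational, then $c^*$ is algebraic or infinite. In general, the law of $\sigma$ may jump as $c$ and $s$ vary. We have not shown that~\eqref{eq:cstar} can always be computed to a prescribed accuracy.

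\subsection{Inhomogeneous models}
One could give the variables types and let the constraints depend on them through a kernel, as in~\cite{HS}. The implication matrix would become an integral operator, and invariant sets would depend on the type. The descent in Section~\ref{sec:easy} would then need a new reason to terminate.

\begin{thebibliography}{99}
\bibitem{ABM} D. Achlioptas, P. Beame and M. Molloy. A sharp threshold in proof complexity yields lower bounds for satisfiability search. \emph{J. Comput. System Sci.} 68 (2004).
\bibitem{AD} A. Atserias and V. Dalmau. A combinatorial characterization of resolution width. \emph{J. Comput. System Sci.} 74 (2008).
\bibitem{AO} A. Atserias and J. Ochremiak. Proof complexity meets algebra. \emph{ACM Trans. Comput. Log.} 20 (2019).
\bibitem{BK} L. Barto and M. Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM} 61 (2014).
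\bibitem{BW} E. Ben-Sasson and A. Wigderson. Short proofs are narrow---resolution made simple. \emph{J. ACM} 48 (2001).
\bibitem{CM} S. O. Chan and M. Molloy. A dichotomy theorem for the resolution complexity of random constraint satisfaction problems. \emph{SIAM J. Comput.} 42 (2013).
\bibitem{CCHS} V. Chepoi, N. Creignou, M. Hermann and G. Salzer. The Helly property and satisfiability of Boolean formulas defined on set families. \emph{European J. Combin.} 31 (2010).
\bibitem{CR} V. Chv\'atal and B. Reed. Mick gets some (the odds are on his side). \emph{Proc. FOCS} (1992).
\bibitem{CS} V. Chv\'atal and E. Szemer\'edi. Many hard examples for resolution. \emph{J. ACM} 35 (1988).
\bibitem{CD} N. Creignou and H. Daud\'e. Generalized satisfiability problems: minimal elements and phase transitions. \emph{Theoret. Comput. Sci.} 302 (2003).
\bibitem{FV} T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28 (1998).
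\bibitem{Goerdt} A. Goerdt. A threshold for unsatisfiability. \emph{J. Comput. System Sci.} 53 (1996).
\bibitem{HS} J. Hladk\'y and P. Savick\'y. Inhomogeneous random 2-SAT. arXiv:2510.17656 (2025).
\bibitem{LT} C. Laus and D. O. Theis. On the satisfiability of random regular signed SAT formulas. Preprint (2011).
\bibitem{Mitchell} D. G. Mitchell. Resolution complexity of random constraints. \emph{Proc. CP} (2002).
\bibitem{Molloy} M. Molloy. Models for random constraint satisfaction problems. \emph{SIAM J. Comput.} 32 (2003).
\bibitem{MS} M. Molloy and M. R. Salavatipour. The resolution complexity of random constraint satisfaction problems. \emph{SIAM J. Comput.} 37 (2007).
\end{thebibliography}

\end{document}
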